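\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}

\title{A Short Proof That Longer Lists Yield Better Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
School choice systems often cap the number of schools that a student may rank.
Faenza and Vuorinen studied such caps under Serial Dictatorship, with $n$
single-seat schools and uniformly random lists. Their main theorem says that in
large markets, none of the first $n$ students becomes less likely to be matched
when all lists are made longer.

We give a self-contained proof of this theorem in about one page. Its core is a
single change of variable, combined with the fact that filling seats takes at
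least one student per seat. The only concentration tool is Chebyshev's
inequality, and there are no numerical estimates.
\end{abstract}

\section{Introduction}

A planner who lets students rank more schools gives each of them more chances to
find a free seat. The students ahead in the queue get those chances too, and so
they leave fewer seats free. Which effect wins depends on the student's position.
\citet{FV} showed that in a large uniformly random market with $n$ seats, the
first effect wins for all of the first $n$ students. Further down the queue, the
comparison can be reversed.

Their proof passes to a differential equation, using a Poisson embedding, a
functional law of large numbers and Doob's inequality. It then differentiates the
solution with respect to the list length, which reduces the problem to finding
the sign of an integral. That sign is determined through series expansions and
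nine auxiliary lemmas and claims. In this paper, we show that all of this
machinery can be avoided.

\subsection{Our Contributions}

We prove the theorem of Faenza and Vuorinen in full (Theorem~\ref{thm:main}),
without assuming any of their results. The proof has three short steps.

\smallskip
\noindent{\bf 1.~A direct comparison of two list lengths.}
Measure positions as fractions of $n$, and let $d<\ell$. In the large-market
limit, student $t$ with lists of length $\ell$ does better than student
$t^{\ell/d}$ with lists of length $d$ (Lemma~\ref{lem:compare}). For $t\le 1$ we
have $t^{\ell/d}\le t$, and earlier positions are better, so student $t$ gains
from longer lists. The proof is one line of calculus.

\smallskip
\noindent{\bf 2.~An elementary passage to the limit.}
The number of students needed to fill a given number of seats is a sum of
independent geometric random variables. Its mean and variance give the limit
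(Lemma~\ref{lem:limit}).

\smallskip
\noindent{\bf 3.~The front of the queue.}
In positions $o(n)$ the match probability tends to $1$ for every list length, so
the limit cannot rank two lengths. A first-moment bound handles these students,
for every $n$ (Lemma~\ref{lem:early}).

\subsection{Organization of the Paper}

Section~\ref{sec:models} defines the two markets and states the results.
Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusions}
closes with an open question.

\subsection{Related Literature}

The closest work is that of \citet{FV}, which contains the only earlier proof that
we know. The model, the theorem and the plan of going through a continuous market
are theirs. So are the integral~\eqref{eq:tau}, the estimate~\eqref{eq:approx}
and, for $i=\lfloor tn\rfloor$, the statement of Lemma~\ref{lem:limit}.
\citet{Arnosti} had earlier obtained differential-equation limits for much more
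general school choice markets, and \citet{MJ} used such limits to analyze greedy
online matching in random graphs. Our route to the limit is the classical
waiting-time decomposition from the coupon collector's problem; see
\citet[Chapter~IX]{Feller}.

The function $x_d$ below is known in analysis as the generalized hyperbolic
tangent. \citet{BBV} and \citet{KP} study how it and its inverse vary with $d$ at
a fixed argument, whereas we need to compare the powers $x_d^d$. In
Lemma~\ref{lem:compare} we bound the variable of integration by a primitive so as
to obtain an exact derivative. This device is familiar from the usual proof of the
inequality $\int_0^\infty rv^{r-1}g(v)^r\,dv\le(\int_0^\infty g(v)\,dv)^r$ for
nonincreasing $g\ge0$ and $r\ge1$, which goes back to \citet{HLP}. We have not
seen Lemma~\ref{lem:compare} or Lemma~\ref{lem:early} elsewhere.

\subsection{Notation}

We largely keep the notation of \citet{FV}: $n$ counts schools, $i$ is the
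position of a student, and $d$ and $\ell$ are list lengths. We write $\NN$ for the
positive integers and $a^+$ for $\max\{a,0\}$.

\section{Models and Results}\label{sec:models}

\subsection{A Discrete Random Market Model}

\paragraph{Model description.}
There are $n$ schools with one seat apiece. Students $1,2,3,\dots$ independently
draw uniformly random ordered lists of $d\le n$ distinct schools. In that order,
each student takes the first free school on their list, and stays unmatched if
there is none. Let $M^{n,d}_i$ be the indicator that student $i$ is matched, and
put $u^{n,d}_i=\PP(M^{n,d}_i=0)$.

\paragraph{Main results.}
Our goal is the following statement.

\begin{theorem}[Faenza and Vuorinen]\label{thm:main}
For all $d,\ell\in\NN$ with $d\le\ell$, there is $n_0=n_0(d,\ell)$ such that
\[
\PP\big(M^{n,\ell}_i=1\big)\ge\PP\big(M^{n,d}_i=1\big)
\qquad\text{for all } n\ge n_0 \text{ and all } i\le n.
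\]
\end{theorem}

Near the front of the queue, the market does not need to be large.

\begin{lemma}\label{lem:early}
If $d<\ell\le n$ and $i-1\le n/(d+1)$, then $u^{n,\ell}_i\le u^{n,d}_i$.
\end{lemma}

\paragraph{The dynamics of the discrete model.}
Let $T^{n,d}_i$ be the number of schools taken by students $1,\dots,i-1$. Given
any history in which $k$ schools are taken, the next student is unmatched with
probability
\[
f_d(k)=\binom{k}{d}\Big/\binom{n}{d}=\prod_{j=0}^{d-1}\frac{(k-j)^+}{n-j},
\]
where we suppress the dependence on $n$. Hence
$u^{n,d}_i=\EE f_d(T^{n,d}_i)$. The factor with index $j$ lies between
$(k-j)^+/n$ and $k/n\le1$, which gives the first two of the following bounds. The
third is Pascal's rule.
\begin{align}
&0\le (k/n)^d-f_d(k)\le d^2/n, \label{eq:approx}\\
&f_\ell(k)\le (k/n)\,f_d(k) &&(d<\ell\le n), \label{eq:longer}\\
&0\le f_d(k+1)-f_d(k)=\tbinom{k}{d-1}\big/\tbinom{n}{d}
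   \le\tbinom{n-1}{d-1}\big/\tbinom{n}{d}=d/n &&(k<n). \label{eq:step}
\end{align}

\subsection{A Continuous Market Model}

For $x\in[0,1)$, define
\begin{equation}\label{eq:tau}
\tau_d(x)=\int_0^x\frac{dw}{1-w^d}.
\end{equation}
This is the mass of students needed to fill a fraction $x$ of the seats. The
integrand exceeds $1$ on $(0,1)$, so $\tau_d(x)>x$ for $x>0$. Since
$1-w^d\le d(1-w)$, the integral diverges as $x\to1$. Thus $\tau_d$ is an
increasing bijection from $[0,1)$ to $[0,\infty)$, and we call its inverse $x_d$.
It satisfies $x_d(0)=0$ and $x_d'=1-x_d^d$, so it is the continuous market of
\citet{FV}. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:compare}
If $1\le d<\ell$ and $t>0$, then $x_\ell(t)^\ell<x_d(t^{\ell/d})^d$. In
particular, $x_\ell(t)^\ell<x_d(t)^d$ for $0<t\le1$.
\end{lemma}

For $d=1$ and $\ell=2$ we have $x_1(t)=1-e^{-t}$ and $x_2(t)=\tanh t$, and the
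lemma becomes the familiar bound $\cosh t<e^{t^2/2}$.

\subsection{From Continuous to Discrete}

The quantities compared in Lemma~\ref{lem:compare} are the limiting probabilities
of staying unmatched.

\begin{lemma}\label{lem:limit}
Fix $d\in\NN$ and $t>0$. Along any sequence of pairs $(n,i)$ with $n\to\infty$ and
$i/n\to t$, we have $u^{n,d}_i\to x_d(t)^d$.
\end{lemma}

Faenza and Vuorinen deduce Theorem~\ref{thm:main} from convergence at each fixed
$t$ and a weak inequality between the limits. A little more is needed to order the
probabilities at finite $n$, with one threshold for all $i\le n$. This is why we
make Lemma~\ref{lem:compare} strict, allow arbitrary sequences in
Lemma~\ref{lem:limit}, and treat early students separately.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Connecting the Two Markets}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Fix $x\in(0,1)$, and let $W$ be the position of the student who fills the
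$\lceil xn\rceil$-th seat. While $k$ seats are filled, each new student fills
another with probability $1-f_d(k)$, whatever happened before. So $W$ is a sum of
independent geometric random variables with success probabilities $1-f_d(k)$, one
for each integer $0\le k<xn$. By~\eqref{eq:approx}, these probabilities are at
least $1-x^d>0$ and are within $d^2/n$ of $1-(k/n)^d$. Therefore
\[
\frac{\EE W}{n}=\frac1n\sum_{0\le k<xn}\frac{1}{1-(k/n)^d}+O(1/n)\to\tau_d(x),
\qquad
\operatorname{Var}\Big(\frac Wn\Big)\le\frac{1}{n(1-x^d)^2}\to0 .
\]
By Chebyshev's inequality, $W/n\to\tau_d(x)$ in probability.

Now $T^{n,d}_i\ge xn$ holds exactly when $W<i$. The probability of this event
tends to $1$ if $\tau_d(x)<t$, that is, if $x<x_d(t)$. It tends to $0$ if
$x>x_d(t)$. Hence $T^{n,d}_i/n\to x_d(t)$ in probability. By~\eqref{eq:approx} and
bounded convergence,
\[
u^{n,d}_i=\EE\big[(T^{n,d}_i/n)^d\big]+O(1/n)\to x_d(t)^d. \qedhere
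\]
\end{proof}

\subsection{Continuous Market}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $r=\ell/d>1$ and $x=x_\ell(t)\in(0,1)$. Substitute $w=v^r$ in~\eqref{eq:tau},
and use $v<\tau_\ell(v)$:
\[
\tau_d(x^r)=\int_0^x\frac{r\,v^{r-1}}{1-v^\ell}\,dv
<\int_0^x r\,\tau_\ell(v)^{r-1}\,\tau_\ell'(v)\,dv
=\tau_\ell(x)^r=t^r .
\]
Thus $x^r<x_d(t^r)$, and raising both sides to the power $d$ gives the first
claim. The second follows because $x_d$ is increasing and $t^r\le t$ for $t\le1$.
\end{proof}

\subsection{Discrete Market}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Put $m=i-1$. In either market, none of the first $i$ students finds more than $m$
schools taken. As $f_\ell$ is nondecreasing, \eqref{eq:longer} gives
\[
u^{n,\ell}_i\le f_\ell(m)\le\frac mn\,f_d(m).
\]
Likewise, with lists of length $d$, each of the first $m$ students is unmatched
with probability at most $f_d(m)$. Hence $\EE(m-T^{n,d}_i)\le m f_d(m)$, and
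\eqref{eq:step} gives
\[
u^{n,d}_i=\EE f_d(T^{n,d}_i)\ge f_d(m)-\frac dn\,\EE\big(m-T^{n,d}_i\big)
\ge\Big(1-\frac{dm}{n}\Big)f_d(m).
\]
The hypothesis on $i$ says precisely that $m/n\le1-dm/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $d<\ell$. If the theorem fails, there is a sequence of pairs $(n,i)$
with $n\to\infty$, $i\le n$ and $u^{n,\ell}_i>u^{n,d}_i$. By
Lemma~\ref{lem:early}, each ratio $i/n$ lies in $[1/(d+1),1]$, so along a
subsequence $i/n\to t\in(0,1]$. Lemma~\ref{lem:limit}, applied to both list
lengths, gives $x_\ell(t)^\ell\ge x_d(t)^d$. This contradicts
Lemma~\ref{lem:compare}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

In a large market, lengthening all lists from $d$ to $\ell$ helps student $t$ more
than a move to position $t^{\ell/d}$ would. Such a move costs no ground exactly
when $t\le1$, which explains why the theorem concerns the first $n$ students. Like
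the original argument, ours gives no explicit value of $n_0(d,\ell)$. We leave
open whether $n_0=\ell$ always suffices, as Lemma~\ref{lem:early} shows it does at
the front of the queue.

\end{document}
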